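\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
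\newcommand{\C}{\mathbb C}
\newcommand{\Feig}{F_{\rm eig}}
\title{\textbf{One Spectrum Suffices for Unitary Descent}\\[3pt]
\large Maximally split tori, the optimal exponent, and a classification of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma\subset\SU(p,q)$, $m=p+q\ge3$, be Zariski-dense with algebraic
traces. We prove that $\Gamma$ is conjugate into the standard unitary group
over the field generated by its traces and the eigenvalues of one element.
Cano, Gusevskii and L\'opez-Flores treated signature $(m-1,1)$ using two
spectra and an extension of degree at most $(m!)^2$. Our bound is $m!$, and
its exponent is optimal. For a Hermitian model over an imaginary quadratic
field, or of signature $(3,1)$ over any number field, the square root of one
discriminant suffices. We also determine all finitely generated fields and
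signatures for which spectral descent always holds. The main tool, valid
in every semisimple group over $\Q$, shows that a Zariski-dense subgroup
realizes arbitrary maximally split tori at finitely many places at once.
\end{abstract}

\section{Introduction and main results}

An irreducible group of unitary matrices is determined by its traces, yet it
can rarely be written in the standard unitary group over its trace field.
Eigenvalues provide natural extensions of that field. We ask how many spectra
are needed to reach the standard group, how large the extension must be, and
over which fields the procedure works.

Cunha--Gusevskii \cite{CG} showed that one eigenvalue modulus is enough in
$\SU(2,1)$. In higher dimension, Cano--Castro--Gusevskii \cite{CCG} found that
a prescribed regular spectrum gives matrix entries but may leave a nonstandard
Hermitian form. The strongest previous results known to us are those of
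Cano--Gusevskii--L\'opez-Flores \cite{CGL}. They start from a Hermitian model of
signature $(m-1,1)$ over an algebraic field. One well-chosen spectrum suffices
if the model is already normalized, and two suffice in general, in degree at
most $(m!)^2$ \cite[Theorem~4.1, Corollary~5.6]{CGL}. They also construct a
subgroup of $\SU(3,1)$ with transcendental traces for which all spectra
together fail \cite[Theorem~6.1]{CGL}.

\subsection{The main positive result: one spectrum}

Let $c$ be complex conjugation and $X^*=c(X)^t$. Fix $p\ge q\ge0$ with
$m=p+q\ge2$, and put $J=\diag(I_p,-I_q)$ and $\SU(p,q)=\SU(J)$. Write $E(g)$ for
the set of eigenvalues of $g$ and $\chi_g$ for its characteristic polynomial.
Zariski density of $\Gamma\subset\SU(p,q)$ refers to $\SL_m(\C)$. We call
$\Gamma$ \emph{standard over} $L\subset\C$ if it is $\SU(p,q)$-conjugate to a
subgroup of $\SL_m(L)$.

Let $K\not\subset\R$ be a $c$-stable field and $k=K^c$. A \emph{model} of
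$\Gamma$ over $K$ is a nonsingular Hermitian matrix $H$ over $K$ together with
a $\GL_m(\C)$-conjugate of $\Gamma$ inside
\[
\SU(H)(k)=\{g\in\SL_m(K):g^*Hg=H\}.
\]
The total spectral field is $\Feig(\Gamma)=K(E(g):g\in\Gamma)$. We call $H$
\emph{similar} to $J$ over $L$ if $P^*HP=aJ$ for some $P\in\GL_m(L)$ and
$a\in(L^c)^\times$.

\paragraph{Standard descent.}
Theorem~\ref{thm:main} states that if $m\ge3$ and $\Gamma\subset\SU(p,q)$ is
Zariski-dense with algebraic traces, then $\Gamma$ is standard over
\[
\Q(\tr\Gamma,E(\gamma))
\]
for some $\gamma\in\Gamma$. The signature is arbitrary, and no model is assumed
to exist over the trace field. If $\Gamma$ is finitely generated, a positive
proportion of its elements can serve as $\gamma$. In $\SU(n,1)$,
irreducibility may replace Zariski density (Corollary~\ref{cor:irr}). The
condition $m\ge3$ is necessary (Remark~\ref{rem:two}).

\paragraph{The degree.}
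The extension has degree at most $m!$. Theorem~\ref{thm:lower} gives, for all
large primes $m$, a group in $\SU(m-1,1)$ that requires degree $(m!)^{1-o(1)}$,
even if one may use any $c$-stable subfield of $\Feig(\Gamma)$. On the other
hand, under a parity condition at the real places, a model over a number field
$K$ becomes standard over $K(\sqrt{\disc\chi_\gamma})$. The condition always
holds when $K$ is imaginary quadratic, and also in signatures $(3,1)$ and
$(4,1)$. In particular, the bound $576$ of \cite[Proposition~5.7]{CGL}
becomes $2$.

\subsection{The obstruction: finitely generated fields}

Let $K$ be finitely generated. By Theorem~\ref{thm:fields}, every Zariski-dense
group of signature $(p,q)$ with a model over $K$ is standard over its total
spectral field if and only if
\[
K\text{ is a number field,}\qquad\text{or}\quad p-q\le1,
\qquad\text{or}\quad(p,q)=(2,0).
\]
This classifies fields and signatures. We do not give a criterion for an
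individual group with transcendental traces.

\subsection{Earlier work and proof ideas}

The positive results rest on Theorem~\ref{thm:tori}, which prescribes maximally
split local tori in a Zariski-dense group. At one real place, the existence of
such elements is due to Benoist--Labourie \cite{BL} and Prasad \cite{Prasad}.
Prasad--Rapinchuk \cite{PR03,PR17} prescribe $\ell$-adic tori at places where
the closure of the group is open; our group may be discrete there. The finite
correcting set in the theorem is modelled on Abels--Margulis--Soifer \cite{AMS}.

The proof follows the Levi component of the Bruhat decomposition along long
words. This idea is used for unitary descent in \cite{CCG} and in
\cite[Propositions~4.10--4.11]{CGL}, for elements with one expanding eigenvalue.
Related arguments over $\R$ appear in \cite{GR,GQX}. We allow any parabolic
subgroup, and select it at all places by a single minimality condition.

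From \cite{CGL} we also borrow the signed action on eigenvalues, the binary
torus giving an even local degree, and the idea of letting one coefficient of
the form degenerate. Where that paper uses a valuation, we continue the
eigenvalues past the degeneration and observe a change of signature. The use of
division algebras to exclude the eigenvalue $1$ goes back to Deligne--Sullivan
\cite{DS}.

\subsection{Organization}

Section~\ref{sec:tori} proves the theorem on tori, and
Section~\ref{sec:descent} deduces descent. Section~\ref{sec:degree} establishes
the lower bound for the degree. Section~\ref{sec:trans} classifies finitely
generated fields.

\section{Maximally split tori in Zariski-dense groups}\label{sec:tori}

A maximal torus of a semisimple group over a local field is \emph{maximally
split} if it contains a maximal split torus.

\begin{theorem}\label{thm:tori}
Let $G$ be a connected semisimple group over $\Q$, let $\Gamma\subset G(\Q)$ be
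a Zariski-dense subgroup, and let $S$ be a finite set of places of $\Q$. For
$\ell\in S$, fix a maximally split maximal torus $T_\ell$ of $G_{\Q_\ell}$. Call
$\gamma\in\Gamma$ \emph{adapted} if all its positive powers are regular
semisimple and $Z_G(\gamma)^\circ$ is $G(\Q_\ell)$-conjugate to $T_\ell$ for every
$\ell\in S$. Then there is a finite set $\mathcal F\subset\Gamma$ such that
$g\mathcal F$ contains an adapted element for every $g\in\Gamma$. In particular,
adapted elements are Zariski-dense.
\end{theorem}

Other tori need not occur, as the Schottky groups of \cite[Section~2]{CGL} show.
We may assume that $S$ contains a prime. The rational points of a proper closed
subset of $G_{\Q_\ell}$ lie in a proper closed subset defined over $\Q$; to see
this, expand an equation in a $\Q$-basis of the span of its coefficients. Hence
finitely many nonempty Zariski-open conditions over the various $\Q_\ell$ hold
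simultaneously on a Zariski-dense subset of $\Gamma$.

\subsection{Limits in a Levi subgroup}

Let $d_\ell(g)$ count the eigenvalues $\lambda$ of $\Ad g$ with
$|\lambda|_\ell=1$. Fix a regular semisimple $t\in\Gamma$ that \emph{minimizes}
$\sum_{\ell\in S}d_\ell(t)$ among such elements. The roots $\alpha$ with
$|\alpha(t)|_\ell>1$, $=1$, $<1$ define $\Q_\ell$-subgroups $U_\ell$, $Z_\ell$,
$U_\ell^-$. Here $Z_\ell U_\ell$ and $Z_\ell U_\ell^-$ are opposite parabolic
subgroups with Levi subgroup $Z_\ell$, of dimension $d_\ell(t)$. As $Z_\ell$
contains the centralizer of a maximal split torus, we may conjugate $T_\ell$ into
$Z_\ell$. A bar denotes the image modulo the centre of $Z_\ell$.

Write $U,Z,U^-,\bar Z$ for the products over $S$ of the groups of
$\Q_\ell$-points. The set $\Omega=U^-ZU$ is open in $\prod_SG(\Q_\ell)$, and the
three components of $h\in\Omega$ depend analytically on $h$. For $z\in Z$, put
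$\kappa(z)=\Ad(z)|_{\mathfrak u^-}$. Its transpose under the Killing form is
$\Ad(z^{-1})|_{\mathfrak u}$. For $x\in\bar Z$, write $g_n\rightsquigarrow x$ if,
for large $n$, we have $g_n=a_nz_nb_n\in U^-ZU$ with
\[
a_n\to1,\qquad b_n\to1,\qquad\kappa(z_n)\to0,\qquad\bar z_n\to x.
\]
The element $\bar t$ is semisimple and its adjoint eigenvalues have absolute
value one, so it generates a relatively compact group. We can therefore fix a
sequence $t_n$ of increasing powers of $t$ with $\bar t_n\to1$. Note that
$\kappa(t_n)\to0$.

\begin{lemma}\label{lem:limits}
\begin{enumerate}
\item If $h_n=a_nz_nb_n\in\Omega$, the sequences $a_n$, $b_n$, $\kappa(z_n)$ are
bounded, and $\bar z_n\to x$, then $t_nh_nt_n\rightsquigarrow x$.
\item If $g_n\rightsquigarrow x$ and $g_n'\rightsquigarrow x'$, then
$g_ng_n'\rightsquigarrow xx'$.
\item If $g_n\rightsquigarrow x$, then for large $n$ the element $g_n$ is conjugate
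in $\prod_SG(\Q_\ell)$ to some $y_n\in Z$ with $y_n\rightsquigarrow x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write $t_nh_nt_n=(t_na_nt_n^{-1})(t_nz_nt_n)(t_n^{-1}b_nt_n)$.
For (ii), decompose $b_na_n'=a_n''z_n''b_n''$. All three factors tend to $1$, and
\[
g_ng_n'=\bigl(a_n\,z_na_n''z_n^{-1}\bigr)\,\bigl(z_nz_n''z_n'\bigr)\,
\bigl((z_n')^{-1}b_n''z_n'\,b_n'\bigr).
\]

For (iii), work at one place. The element $g_n$ is conjugate to
$\varepsilon_nz_n$, where $\varepsilon_n=b_na_n\to1$. Let $a(h)$ denote the
$U^-$-component of $h$. Consider the equation
\[
X=\log a\bigl(\varepsilon\exp(BX)\bigr),\qquad X\in\mathfrak u^-,
\]
with parameters $\varepsilon$ near $1$ and $B\in\operatorname{End}(\mathfrak u^-)$
near $0$. At $(\varepsilon,B)=(1,0)$ the right side vanishes identically. The
implicit function theorem therefore gives solutions $X_n\to0$ for the parameters
$(\varepsilon_n,\kappa(z_n))$. With $e_n=\exp X_n$, the equation says that
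$e_n^{-1}\varepsilon_nz_ne_nz_n^{-1}$ lies in $UZ$. This element tends to $1$, so
\[
e_n^{-1}\varepsilon_nz_ne_n=w_n\delta_nz_n,\qquad
w_n\in U,\quad\delta_n\in Z,\quad\delta_n\to1.
\]
Put $y_n=\delta_nz_n$; then $y_n\rightsquigarrow x$. For large $n$, the map
$1-\Ad y_n$ is invertible on $\mathfrak u$. Induction along the descending central
series of $U$ conjugates $w_ny_n$ to $y_n$.
\end{proof}

Let $\Sigma\subset\bar Z$ be the set of all $x$ such that $g_n\rightsquigarrow x$ for
some sequence in $\Gamma$. It is closed by a diagonal argument, and it is a
semigroup by (ii). By (i), it contains $\bar z$ whenever $azb\in\Gamma\cap\Omega$.
Thus its projection $\Sigma_\ell$ is Zariski-dense in $\bar Z_\ell$.

\begin{proposition}\label{prop:sigma}
The set $\Sigma$ is a compact group. It contains an element $x$ such that every
sequence $g_n\rightsquigarrow x$ in $\Gamma$ is eventually adapted.
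\end{proposition}

\begin{proof}
\emph{Compactness.}
Suppose that $g_n\rightsquigarrow x$ in $\Gamma$ and that $x_\ell$ is regular
semisimple for one $\ell$. The eigenvalues of $\Ad y_n$ tend to $0$ on
$\mathfrak u^-$ and to infinity on $\mathfrak u$. Hence $g_n$ is eventually regular
semisimple, and $d_{\ell'}(g_n)\le d_{\ell'}(t)$ for all $\ell'\in S$. If $\Ad x_\ell$
had an eigenvalue of absolute value different from one, the inequality at $\ell$
would be strict, contradicting the choice of $t$. So $|\tr\Ad x_\ell|_\ell\le\dim G$
for all regular semisimple $x_\ell\in\Sigma_\ell$.

The span of $\Ad\Sigma_\ell$ is a semisimple algebra, so its trace form is
nondegenerate. Choose $s_1,\dots,s_r\in\Sigma_\ell$ giving a basis. Let
$O\subset\bar Z_\ell$ be the nonempty Zariski-open set of those $y$ for which every
$ys_j$ is regular semisimple. The traces of the $\Ad(ys_j)$ are bounded on
$\Sigma_\ell\cap O$, so this set is bounded. By density, the open sets $Of^{-1}$,
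$f\in\Sigma_\ell$, cover $\bar Z_\ell$, and finitely many of them suffice. Hence
$\Sigma_\ell$ is bounded. Thus $\Sigma$ is a compact subsemigroup of a group, and
is therefore a group.

\emph{Openness at the primes.}
For finite $\ell$, the Lie algebra of the $\ell$-adic Lie group $\Sigma_\ell$ is an
ideal of $\operatorname{Lie}\bar Z_\ell$, by density. If it omitted a simple factor,
the projection of $\Sigma_\ell$ to that factor would be finite, again contradicting
density. So $\Sigma_\ell$ is open. It has an open pro-$\ell$ subgroup. A closed
subgroup of a product of pro-$\ell$ groups, for distinct primes $\ell$, is the
product of its projections. It follows that the image of $\Sigma$ in
$\prod_{\ell\in S,\,\ell<\infty}\bar Z_\ell(\Q_\ell)$ is open.

\emph{Choice of $x$.}
Let $N$ be a common multiple of the orders of the roots of unity of degree at most
$\dim G$. By openness, there is $x\in\Sigma$ such that $x_\ell\in\bar T_\ell$ and
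$x_\ell^N$ is regular for every finite $\ell\in S$. The conjugation map
$Z_\ell(\Q_\ell)\times\bar T_\ell(\Q_\ell)\to\bar Z_\ell(\Q_\ell)$ is a submersion at
$(1,x_\ell)$. If $g_n\rightsquigarrow x$ in $\Gamma$, Lemma~\ref{lem:limits}(iii)
therefore shows that, eventually, $g_n$ is conjugate into each such $T_\ell$ and
$g_n^N$ is regular. The values of the roots at $g_n$ are eigenvalues of the rational
matrix $\Ad g_n$, so none is a root of unity. Hence all powers are regular.

If $\infty\in S$, then $\bar Z_\infty(\R)$ has a compact Zariski-dense subgroup and
is compact. All maximal tori of $Z_\infty$ are then conjugate under $Z_\infty(\R)$,
so the condition at $\infty$ holds as well.
\end{proof}

\subsection{A finite correcting set}

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
Suppose that no finite set works. Enumerate $\Gamma$, and choose $g_n\in\Gamma$ such
that $g_nf$ is not adapted for any of the first $n$ elements $f$. This property
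passes to subsequences.

At each $\ell\in S$, take a generator $e$ of the line
$\bigwedge^{\dim U_\ell}\mathfrak u_\ell\subset\bigwedge^{\dim U_\ell}\mathfrak g$, and
let $\rho$ be the absolutely irreducible representation that it generates. The
stabilizer of this line is $Z_\ell U_\ell$, and $Z_\ell$ acts on it by a character
$\psi$. There is a functional $e^*$ with $e^*(e)=1$ whose line has stabilizer
$Z_\ell U_\ell^-$. The big cell is defined by $e^*(ge)\ne0$.

After passing to a subsequence, suitable scalar multiples of $\rho(g_n)$ converge to
an operator $\pi\ne0$, at each place. By irreducibility and density, there are
$h,h'\in\Gamma$ with $e^*(h\pi h'e)\ne0$ at every place. For large $n$, the element
$h_n=hg_nh'$ then lies in $\Omega$, say $h_n=a_nz_nb_n$, and
\[
\|\rho(h_n)\|\le C\,|e^*(h_ne)|=C\,|\psi(z_n)|.
\]
Thus $a_ne=\psi(z_n)^{-1}h_ne$ and $e^*\circ b_n=\psi(z_n)^{-1}e^*\circ h_n$ are
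bounded. Orbits of unipotent groups are closed, and the stabilizers here are
trivial. So $a_n$ and $b_n$ are bounded, and hence so is $\psi(z_n)^{-1}\rho(z_n)$.
The map $X\mapsto Xe$ is injective on $\mathfrak u_\ell^-$, and
$\psi(z)^{-1}\rho(z)(Xe)=(\kappa(z)X)e$. Therefore $\kappa(z_n)$ is bounded. Finally,
$\bar z_n\in\Sigma$, so we may assume that $\bar z_n\to y\in\Sigma$.

Take $x$ from Proposition~\ref{prop:sigma}, and $s_j\in\Gamma$ with
$s_j\rightsquigarrow y^{-1}x$. Put $f_j=h't_js_jt_jh$, and choose $n(j)\ge j$ so large
that $g_{n(j)}f_j$ is not adapted. This element is conjugate in $\Gamma$ to
$t_jh_{n(j)}t_js_j$. By Lemma~\ref{lem:limits},
$t_jh_{n(j)}t_js_j\rightsquigarrow x$, so it is adapted for large $j$. This is a
contradiction.
\end{proof}

\section{One spectrum over algebraic fields}\label{sec:descent}

A place of $L^c$ is \emph{nonsplit} in $L$ if tensoring $L$ with the completion
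gives a field. At a nonsplit real place, the Witt index of a Hermitian form is the
smaller entry of its signature.

\begin{theorem}\label{thm:main}
Let $m\ge3$, and let $\Gamma\subset\SU(p,q)$ be Zariski-dense with algebraic traces.
There is $\gamma\in\Gamma$ with the following properties.
\begin{enumerate}
\item Its eigenvalues are distinct, exactly $q$ of them have modulus greater than
one, and $\Gamma$ is standard over $\Q(\tr\Gamma,E(\gamma))$.
\item Suppose that $\Gamma$ has a model $H$ over a number field $K$, and that at
each nonsplit real place of $K^c$ the Witt index of $H$ either equals $q$ or has
parity opposite to $q$. Then $\Gamma$ is standard over $K(\sqrt{\disc\chi_\gamma})$.
\end{enumerate}
Every positive power of $\gamma$ has the same properties and defines the same
fields. If $\Q(\tr\Gamma)$ is a number field, there is a finite set
$\mathcal F\subset\Gamma$ such that $g\mathcal F$ contains such an element for every
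$g\in\Gamma$.
\end{theorem}

For finitely generated $\Gamma$, the last assertion bounds the proportion of such
elements in large word balls away from zero.

\subsection{Models and the trace algebra}

The first lemma is standard; compare \cite[Lemma~6.6, Proposition~6.7]{CGL}.

\begin{lemma}\label{lem:models}
Let $\Gamma\subset\SU(p,q)$ be irreducible, and let $L\not\subset\R$ be a $c$-stable
field containing its traces.
\begin{enumerate}
\item The span $L[\Gamma]$ is a central simple $L$-algebra of degree $m$, with the
involution $x^\dagger=Jx^*J$. If an irreducible subgroup of $\Gamma$ is standard
over $L$, then so is $\Gamma$.
\item If some element has a simple eigenvalue in $L$, then $\Gamma$ has a model
over $L$.
\item If $H$ is a model over $L$, then $\Gamma$ is standard over $L$ if and only if
$H$ is similar to $J$ over $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any irreducible subgroup contains a basis of $M_m(\C)$. Nondegeneracy of the trace
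form shows that $L[\Gamma]$ is the $L$-span of this basis, which proves (i).
In (ii), the spectral projector is a rank-one idempotent of $L[\Gamma]$. So this
algebra is conjugate to $M_m(L)$, and $\dagger$ becomes the adjoint involution of a
Hermitian matrix.

For (iii), two models over $L$ are conjugate over $L$ by Skolem--Noether, and their
forms are then proportional by Schur's lemma. Conversely, a similarity gives
$R\in\GL_m(\C)$ with $R^{-1}\Gamma R\subset\SU(J)(L^c)$, and $R^*JR=bJ$ with $b$
real. If $b<0$, then $p=q$, and multiplying $R$ by the matrix exchanging the two
blocks changes the sign. A scalar multiple of $R$ now lies in $\SU(p,q)$.
\end{proof}

\begin{lemma}\label{lem:landherr}
Let $H$ be a nonsingular Hermitian form of dimension $m$ over a quadratic extension
$L/M$ of number fields, with Witt index $q$ at every nonsplit real place. If $m$ is
even, assume that $(-1)^q\det H$ is a local norm at every finite place. Then $H$ is
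similar to $J$.
\end{lemma}

\begin{proof}
By Landherr's theorem, such forms are classified by dimension, determinant modulo
norms, and signatures \cite[Chapter~10]{Sch}. Scale $H$ so that every signature is
$(p,q)$. Then $\delta=(-1)^q\det H$ is positive at the nonsplit real places. If $m$
is odd, then $\delta H$ has the invariants of $J$. If $m$ is even, then $\delta$ is a
norm by the Hasse norm theorem, and $H$ has the invariants of $J$.
\end{proof}

Assume now that $m\ge3$ and that $\Gamma$ is Zariski-dense with a number field as
trace field. Choose a finite-index subgroup $\Gamma_0$ whose trace field $K_0$ has
least degree. We have $c(\tr g)=\tr g^{-1}$, and $\tr g=\tr g^{-1}$ is not an identity
on $\SL_m$. Thus $K_0$ is $c$-stable and nonreal. Put
\[
k_0=K_0^c,\qquad G_0=\SU(K_0[\Gamma_0],\dagger),\qquad G=\Res_{k_0/\Q}G_0.
\]

\begin{lemma}\label{lem:dense}
The group $\Gamma_0$ is Zariski-dense in $G$.
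\end{lemma}

\begin{proof}
Extend each complex embedding of $k_0$ to an embedding $\sigma$ of $K_0$. Then
$G_\C=\prod_\sigma\SL_m$, the component $g^\sigma$ has trace $\sigma(\tr g)$, and each
projection of $\Gamma_0$ is dense. Suppose that the identity component of the closure
is proper. By Goursat's lemma \cite[Lemma~3.1]{CGL}, two coordinates
$\sigma\ne\sigma'$ are related on it by an automorphism of $\SL_m$. Such an
automorphism is inner, or inner composed with inverse transpose. Hence $\sigma'$
agrees with $\sigma$ or with $\sigma\circ c$ on the traces of a finite-index subgroup
of $\Gamma_0$. These traces generate $K_0$, by minimality. So $\sigma=\sigma'$ on
$k_0$, a contradiction.
\end{proof}

\subsection{The local tori}

Let $v$ be a place of $k_0$ that is nonsplit in $K_0$, and let $K_v/k_v$ be the
corresponding extension of completions. A central simple algebra with unitary
involution over a local field is split \cite[Chapter~10]{Sch}. Thus $G_0$ becomes
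$\SU(h_v)$ over $k_v$, where
\[
h_v=(\text{$r_v$ hyperbolic planes})\perp h_v',\qquad h_v'\text{ anisotropic}.
\]
For finite $v$, we have $\dim h_v'\le2$. If $m$ is even, put
$\delta_v=(-1)^q\det h_v$. This is a norm from $K_v$ for almost all $v$: at almost
every nonsplit place, $G_0$ is quasi-split \cite[Theorem~6.7]{PlR}, so $h_v$ is
hyperbolic, and $-1$ is a norm. Let $S$ be any finite set of places of $\Q$ containing
$\infty$ and, for even $m$, all primes below the exceptional $v$.

For nonsplit $v$ above $S$, let $T_v$ consist of the determinant-one elements that
are diagonal in a hyperbolic basis and act on $h_v'$ through a maximal torus $T_v'$
of $\mathrm U(h_v')$. This torus is maximally split. We choose $T_v'$ arbitrarily
unless $v$ is finite and $\dim h_v'=2$. In that case $\SU(h_v')$ is the norm-one
group of a quaternion algebra in $M_2(K_v)$. That algebra contains a quadratic
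extension $R\ne K_v$ of $k_v$, and we take for $T_v'$ the unitary elements of the
field $RK_v$. At the remaining places above $S$, take any maximally split torus.

Apply Theorem~\ref{thm:tori} to $\Gamma_0\subset G(\Q)$ and the products of these
tori. Let $\gamma$ be adapted, with eigenvalues $\lambda_1,\dots,\lambda_m$, and put
$\Delta=\prod_{i<j}(\lambda_i-\lambda_j)$. For nonsplit $v$ above $S$, the choice of
$T_v$ gives the following facts.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are $r_v$ pairs of distinct roots $\lambda,\bar\lambda^{-1}$ of
$\chi_\gamma$ in $K_v$. If $v$ is real, the other roots have modulus one. At the
given embedding $k_0\subset\R$, we have $r_v=q$.
\item If $v$ is finite and $\dim h_v'=2$, the remaining quadratic factor is
irreducible over $K_v$. Hence $\Delta^2=\disc\chi_\gamma$ is not a square in $K_v$.
\end{enumerate}
Suppose that an involution $\tau$ satisfies $\tau(\lambda_i)=\lambda_{\pi(i)}^{-1}$,
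where $\pi$ is a product of $r$ disjoint transpositions. Since $\prod\lambda_i=1$,
\begin{equation}\label{eq:sign}
\tau(\Delta)=(-1)^{\binom m2+r}\Delta.
\end{equation}
For $\tau=c$, this holds with $r=q$.

\begin{proposition}\label{prop:places}
Let $L$ be a $c$-stable number field containing $K_0(\Delta)$, and let $H$ be a model
of $\Gamma_0$ over $L$. Let $u$ be a place of $M=L^c$ that is nonsplit in $L$.
\begin{enumerate}
\item If $u$ is finite and $m$ is even, then $(-1)^q\det H$ is a norm from $L_u$.
\item If $u$ is real, the Witt index of $H$ at $u$ is congruent to $q$ modulo $2$.
It equals $q$ if $E(\gamma)\subset L$.
\item If $E(\gamma)\subset L$ and $p-q\ge3$, then $u$ is not a finite place above $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $L=K_0\otimes_{k_0}M$, the place $v$ below $u$ is nonsplit and
$L_u=K_v\otimes_{k_v}M_u$. The nontrivial automorphism of $L_u/M_u$ restricts to $c$
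on $L$ and to the local conjugation on $K_v$. Over $L_u$, the forms $H$ and $h_v$ have
isomorphic adjoint involutions, so they are similar.

In (i), it is enough to show that $\delta_v$ is a norm from $L_u$. We may assume that
it is not a norm from $K_v$, so $v$ lies above $S$. If $h_v$ is not hyperbolic, then
$[M_u:k_v]=[L_u:K_v]$ is even by (b). An extension of even degree splits the
quaternion algebra $(K_v/k_v,\delta_v)$, as required. If $h_v$ is hyperbolic, then
$\delta_v=(-1)^{q+m/2}$ modulo norms, so $q+m/2$ is odd. By (a), all the roots lie in
$K_v$. Then \eqref{eq:sign} holds in $L_u$ both with $r=m/2$ and with $r=q$, which is
impossible.

The same comparison in \eqref{eq:sign} gives $r_v\equiv q\pmod2$ for real $u$. Now let
$E(\gamma)\subset L$. Exactly $2q$ roots satisfy $\lambda c(\lambda)\ne1$. Counting
them in $L_u$ gives $r_v=q$ for real $u$. For finite $u$ above $S$, it gives
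$m-2\le2r_v\le2q$, that is, $p-q\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that the trace field is a number field, and take $\gamma$ as above.
The field $L=K_0(E(\gamma))$ is $c$-stable, and $\Gamma_0$ has a model over it by
Lemma~\ref{lem:models}(ii). By Proposition~\ref{prop:places} and
Lemma~\ref{lem:landherr}, this model is similar to $J$. Lemma~\ref{lem:models} now
gives (i).

For (ii), use $L=K(\Delta)$, which is $c$-stable by \eqref{eq:sign}. A nonsplit real
place of $L^c$ lies over a nonsplit real place of $K^c$. The Witt index there is
congruent to $q$, and hence equals $q$ by hypothesis. The same two lemmas apply.

The positive powers of $\gamma$ are adapted and generate the same algebra
$K_0[\gamma]$, so they define the same fields. The finite set for $\Gamma$ is obtained
from that for $\Gamma_0$ by multiplying by coset representatives.

In general, $\Gamma$ contains a finitely generated Zariski-dense subgroup
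\cite[Theorem~3]{Tits}, whose trace field is a number field. Apply the result to this
subgroup and use Lemma~\ref{lem:models}(i). Assertion (ii) is vacuous when the trace
field has infinite degree.
\end{proof}

\begin{remark}
This also recovers the simultaneous norms of \cite[Theorem~4.1]{CGL}, where $H$ is
the sum of a hyperbolic plane and $\langle1,q_3,\dots,q_{m-1}\rangle$ over a number
field $K$. For $m=4$, compare determinants in a similarity with $J$. For $m\ge5$,
include in $S$ all primes above which some $q_j$ is not a local norm from $K$. Parts
(ii) and (iii) of Proposition~\ref{prop:places}, with $L=K(E(\gamma))$, make every
$q_j$ a norm at every place, hence a global norm.
\end{remark}

\begin{remark}\label{rem:two}
Theorem~\ref{thm:main} fails for $\SU(2)$. Let $\Gamma$ be the norm-one group of the
quaternion algebra over $\Q$ ramified at $5$ and $\infty$. If it were standard over
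$L=\Q(E(\gamma))$, then $L$ would be imaginary quadratic and the algebra would be
$(L/\Q,-1)$. But this splits at $5$, where $-1$ is a square.
\end{remark}

\subsection{Irreducible complex hyperbolic groups}

The case $n=2$ of the next statement follows from \cite{CG}.

\begin{corollary}\label{cor:irr}
Let $n\ge3$. Every irreducible subgroup $\Gamma\subset\SU(n,1)$ with algebraic traces
is standard over $\Q(\tr\Gamma,E(\gamma))$ for some loxodromic $\gamma\in\Gamma$.
\end{corollary}

\begin{proof}
If $\Gamma$ is not Zariski-dense, then a finite-index subgroup is conjugate to a
Zariski-dense subgroup of $\SO(n,1)$ \cite[Corollary~4.3]{BZ}. By \cite[Theorem~3]{Tits}
and Lemma~\ref{lem:models}(i), we may replace $\Gamma$ by a finitely generated
Zariski-dense subgroup of $\SO(n,1)$.

Its trace field $k_0$ is a real number field, and $\Gamma$ lies in the special
orthogonal group $G_0$ of $(k_0[\Gamma],\dagger)$. The identity component of its closure
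in $\Res_{k_0/\Q}G_0$ maps onto every geometric factor, so it is semisimple. Apply
Theorem~\ref{thm:tori} to this component, with $S=\{\infty\}$. We obtain $\gamma\in\Gamma$
with distinct eigenvalues, whose torus in $G_0$ is maximally split at every real place.

Put $L=k_0(E(\gamma))$ and $M=L^c$. As $n\ge3$, we have $L=M(\sqrt d)$ with $d<0$. The
expanding eigenvalue lies in $M$, so $M[\Gamma]$ is split and $\Gamma$ preserves a
symmetric matrix $H$ over $M$. This matrix is a model over $L$. At a nonsplit real
place of $M$, exactly two eigenvalues lie off the unit circle, so the Witt index is one.

If $n+1$ is even, then $H$ is the orthogonal sum of a hyperbolic plane and of planes on
which $\gamma$ has eigenvalues $\mu,c(\mu)\in L\setminus M$. As quadratic spaces, the
latter planes are anisotropic over $M$ and isotropic over $L$. Each thus has determinant
$-d=N_{L/M}(\sqrt d)$ modulo squares, and $-\det H$ is a norm. Apply
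Lemma~\ref{lem:landherr}.
\end{proof}

\section{The optimal exponent in the degree bound}\label{sec:degree}

\begin{theorem}\label{thm:lower}
Let $\varepsilon>0$. For every sufficiently large prime $m$, there is a discrete,
Zariski-dense free group $\Gamma\subset\SU(m-1,1)$, with a model over a number field
$K$, having the following property. If $K\subset L\subset\Feig(\Gamma)$ is $c$-stable
and $\Gamma$ is standard over $L$, then $[L:K]\ge(m!)^{1-\varepsilon}$.
\end{theorem}

We force large Galois groups by placing $\Gamma$ in a division algebra. A second real
place, of large Witt index, then excludes one cycle type from the group fixing $L$.

\subsection{Schottky groups in division algebras}

Call a pair in $\SL_n(\C)^2$ \emph{$q$-Schottky} if it has a neighborhood in which every
nontrivial reduced word satisfies $|\lambda_j|\ge2|\lambda_{j+1}|$ for $1\le j\le q$, the
eigenvalues being ordered by decreasing modulus. This condition is open. For $q\ge1$, it
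makes the generated group free and discrete. An element of $\SU(n-q,q)$ has at most $q$
eigenvalues of modulus greater than one, and its spectrum is invariant under
$\lambda\mapsto c(\lambda)^{-1}$. So for $q<n/2$, a nontrivial word in a $q$-Schottky pair
of this group has exactly $2q$ eigenvalues off the unit circle, and they are simple.

\begin{lemma}\label{lem:seed}
Let $k$ be a totally real number field and $n\ge2$. Fix integers $0\le q_v<n/2$ for its
real places. There are a totally real cyclic extension $F/k$ of degree $n$, a diagonal
form $H$ over $F$ of signature $(n-q_v,q_v)$ above each $v$, and a central division
$k(i)$-algebra $D\subset M_n(F(i))$ of degree $n$, with the following property. Some
$B_1,B_2\in D\cap\SU(H)(F)$ freely generate a Zariski-dense group, and at each $v$ both
$(B_1,B_2)$ and $(B_1\oplus1,B_2\oplus1)$ are $q_v$-Schottky.
\end{lemma}

\begin{proof}
Choose $F$ inside a cyclotomic extension of $k$, and a generator $\sigma$ of
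$\Gal(F(i)/k(i))$. By Chebotarev's theorem, some prime of $k$ is inert in $F$ and splits
as $\mathfrak p\bar{\mathfrak p}$ in $k(i)$. Choose $a=b/\bar b\in k(i)$ of valuation one at
$\mathfrak p$. Let $D$ be generated by the matrices $\diag(x,\sigma x,\dots,\sigma^{n-1}x)$,
$x\in F(i)$, and by a cyclic permutation matrix with one entry $1$ replaced by $a$. This
cyclic algebra has invariant of order $n$ at $\mathfrak p$, so it is a division algebra. It
is stable under $*$ because $a\bar a=1$.

Put $H=\diag(f,\sigma f,\dots,\sigma^{n-1}f)$, where $f\in F$ has the required signs. The
involution $x\mapsto H^{-1}x^*H$ of $D$ defines a $k$-group whose rational points are dense
in $\prod_v\SU(n-q_v,q_v)$ \cite[Theorem~7.7]{PlR}. If all $q_v$ vanish,
\cite[Theorem~3]{Tits} supplies a Zariski-dense free pair.

Otherwise, at each place choose $b_1,b_2\in\SU(n-q_v,q_v)$, each having $q_v$ expanding
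eigenvalues with distinct moduli. Put them in general position: in $\bigwedge^j$, for
$j\le q_v$, the attracting points of $b_1^{\pm1}$ avoid the repelling hyperplanes of
$b_2^{\pm1}$, and conversely. The same then holds for $b_1\oplus1$ and $b_2\oplus1$. By the
ping-pong lemma for proximal maps \cite[\S2.2]{Ben}, large powers of both pairs are
$q_v$-Schottky. The required Schottky conditions thus define a nonempty open set. Choose in
it a rational pair satisfying the nonempty Zariski-open condition
\begin{equation}\label{eq:ad}
\Ad B_1\text{ and }\Ad B_2\text{ generate the algebra }\operatorname{End}(\mathfrak{sl}_n).
\end{equation}
An infinite group with this property is Zariski-dense, because the Lie algebra of its
closure is a nonzero invariant subspace.
\end{proof}

\subsection{Involutions in large permutation groups}

We use two standard facts. A primitive group of degree $l$ not containing $\Alt_l$ has order
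less than $4^l$ \cite{PS}. A subdirect product of nonabelian simple groups is a direct product
of diagonal subgroups. The last step of the next proof adapts an argument of Bochert \cite{Boc}.

\begin{lemma}\label{lem:perm}
For every $\varepsilon>0$ there is an integer $e\ge2$ such that, for large $d$, every
$W\subset\Sym_d$ containing no product of $e$ disjoint transpositions has order at most
$d^{\varepsilon d}$.
\end{lemma}

\begin{proof}
Fix an integer $r>2/\varepsilon$, and put $e=(2r^2)!$. For each $a\le2r^2$, take a maximal
family of involutions in $W$ with $a$ transpositions and disjoint supports. It has fewer than
$e/a$ members. Fixing all their supports pointwise costs an index of at most $d^{4er^2}$. We
may therefore assume that no involution in $W$ moves at most $4r^2$ points, and it suffices to
prove $|W|\le C_r^d\,d^{2d/r}$.

\emph{Blocks and cells.}
In each orbit, choose an invariant partition into \emph{blocks} of size at most $r$, as coarse
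as possible. Let $\bar W$ be the group induced on the blocks; the kernel has order at most $r^d$.
In each orbit with more than $r$ points, choose a minimal strictly coarser invariant partition.
Its parts, called \emph{cells}, have more than $r$ points. The stabilizer of a cell acts
primitively on the blocks in it.

The normal subgroup $\bar W_1$ preserving all cells has index at most $d^{d/r}$ in $\bar W$. On a
cell with $l$ blocks, it induces a normal subgroup of a primitive group. The induced group either
has order at most $4^l$, or is $\Alt_l$ or $\Sym_l$ with $l\ge9$. Let $P\subset\bar W_1$ be the
normal subgroup acting trivially on cells of the first kind and evenly on the others. Its index
is at most $4^d$, and it induces $1$ or $\Alt_l$ on each cell. Hence $P=\prod_i\Alt_{l_i}$, where
the $i$th factor acts diagonally and naturally on $\mu_i$ cells, and different factors act on
different cells. The factors with $\mu_i>r$ have total order at most $d^{d/r}$. Let $P'$ be the
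product of the others, and put $\Pi=\prod l_i^{l_i}$, over these others. It remains to bound
$|P'|\le\Pi$ by $C_r^d$.

\emph{Lifting to $W$.}
Number the points of each block. The subgroup of $W$ preserving the numbers has index at most
$r^d$ and embeds in $\bar W$. Its image meets $P'$ in a subgroup $V$ of index at most $r^d$. View
$V$ as acting on the disjoint union $\Lambda$ of the sets $\{1,\dots,l_i\}$. It contains no double
transposition, since this would lift to an involution moving at most $4r^2$ points.

\emph{Two bases.}
Two $3$-cycles with distinct overlapping supports generate $\Alt_4$ or $\Alt_5$. So the supports
of the $3$-cycles in $V$ are equal or disjoint. Let $X$ contain one point of each support. The
pointwise stabilizer $V'$ of $X$ has no $3$-cycle. Choose a minimal base
$B\subset\Lambda\setminus X$ for $V'$, that is, a minimal set with trivial pointwise stabilizer.

Then $B'=\Lambda\setminus(X\cup B)$ is also a base. Otherwise, some $g\ne1$ in $V'$ is supported
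in $B$. Take a point $x$ moved by $g$. By minimality, some $h\in V'$ moves $x$ and fixes the rest
of $B$. The two supports meet only in $x$, so $[g,h]$ is a $3$-cycle, a contradiction.

Thus $X\cup B$ and $X\cup B'$ are bases for $V$. A point of the $i$th set has at most $l_i$ images,
and $X$ contains at most a third of that set. Multiplying the two resulting bounds gives
$|V|^2\le\Pi^{4/3}$. Since $l!/2\ge(l/6)^l$,
\[
6^{-d}\,\Pi\le|P'|\le r^d\,\Pi^{2/3}.
\]
Therefore $\Pi\le(6r)^{3d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $e$ from Lemma~\ref{lem:perm} for $\varepsilon/2$, and let $m>2e+2$ be prime. Apply
Lemma~\ref{lem:seed} with $n=m$ and $k=\Q(\sqrt2)$, prescribing Witt index $1$ at the given
embedding and $e+1$ at the other one. Put $K=F(i)$ and $\Gamma=\langle B_1,B_2\rangle$.

Let $\gamma\in\Gamma\setminus\{1\}$. Since $D$ is a division algebra, $\chi_\gamma$ is a power of
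an irreducible polynomial over $k(i)$. It has a simple root, so it is irreducible. An automorphism
$\sigma$ of $\overline\Q$ over $k$ acts on its roots by
$\sigma(\lambda_j)=\lambda_{\pi(j)}^{\pm1}$, with the sign of $\sigma(i)/i$. The map
$\sigma\mapsto\pi$ is a homomorphism. Its image is transitive and contains the transposition
induced by $c$. As $m$ is prime, the image is $\Sym_m$. Since $F/k$ is abelian, the automorphisms
over $F$ still induce at least $\Alt_m$.

We may assume that $[L:K]$ is finite. Choose nontrivial $\gamma_1,\dots,\gamma_n\in\Gamma$, with
$n\ge1$ minimal, such that $L\subset\tilde L=K(E(\gamma_1),\dots,E(\gamma_n))$. Then
$\mathcal G=\Gal(\tilde L/F)$ embeds in $\Sym_m^n\times\{\pm1\}$, and its commutator subgroup $N$
is a subdirect product in $\Alt_m^n$. If $N$ were proper, two coordinates would agree on $N$ after
relabelling the roots. They would then agree on $\mathcal G$, because $N$ is normal and $\Alt_m$ has
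trivial centralizer in $\Sym_m$. One spectrum would be redundant. Hence $N=\Alt_m^n$.

Label the roots so that $c$ induces $(1\,2)$ in each coordinate. Let $W_j$ be the intersection of
$\Gal(\tilde L/L)$ with the group $\Alt_{m-2}$ acting on the labels $3,\dots,m$ in the $j$th
coordinate. Suppose that each $W_j$ contains a product $w_j$ of $e$ disjoint transpositions. Then
$c'=w_1\cdots w_nc$ has sign $-1$ and consists of $e+1$ disjoint transpositions in every coordinate.
So does a complex conjugation at a real place of $F$ where $H$ has Witt index $e+1$. Involutions of
the same cycle type are conjugate under $\Alt_m$, so these two elements are conjugate under $N$.

Thus $c'$ is the complex conjugation of an embedding of $\tilde L$ above that place. It agrees with
$c$ on $L$. Applying the embedding to a similarity $P^*HP=aJ$ over $L$ gives $e+1=1$, which is absurd.
Some $W_j$ therefore satisfies the hypothesis of Lemma~\ref{lem:perm}, and for large $m$
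\[
[L:K]\ge[\Alt_{m-2}:W_j]\ge\frac{(m-2)!}{2\,m^{\varepsilon m/2}}\ge(m!)^{1-\varepsilon}.\qedhere
\]
\end{proof}

\section{Spectral descent over finitely generated fields}\label{sec:trans}

\begin{theorem}\label{thm:fields}
Let $K\subset\C$ be a finitely generated, $c$-stable, nonreal field. The following are equivalent.
\begin{enumerate}
\item Every Zariski-dense $\Gamma\subset\SU(p,q)$ with a model over $K$ is standard over
$\Feig(\Gamma)$.
\item $K$ is a number field, or $p-q\le1$, or $(p,q)=(2,0)$.
\end{enumerate}
When \textup{(ii)} holds, one spectrum suffices, except that two may be used in signature $(2,0)$.
When it fails, there is a counterexample that is free of rank two, is discrete if $q\ge1$, and is not
standard even over the compositum $\overline\Q\,\Feig(\Gamma)$.
\end{theorem}

\subsection{The positive cases}

Number fields with $m\ge3$ are covered by Theorem~\ref{thm:main}.

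Suppose that $p-q\le1$. By \cite{PR03}, $\Gamma$ contains a regular semisimple element $\gamma$ whose
real torus is maximally split. Over $K(E(\gamma))$, its eigenlines exhibit $q$ hyperbolic planes. Their
complement has dimension at most one, so the form is similar to $J$.

Suppose that $(p,q)=(2,0)$. Choose noncommuting $a,b\in\Gamma$, and conjugate in $\SU(2)$ so that
\[
a=\diag(\lambda,\bar\lambda),\qquad b=\begin{pmatrix}x&-\bar y\\y&\bar x\end{pmatrix}.
\]
Let $\mu$ be an eigenvalue of $[a,b]$, and put $L=K(\lambda,\mu)$. The traces of $b$ and $ab$ show that
$x\in L$. Moreover,
\[
|y|^2\,|\lambda-\bar\lambda|^2=2-\tr[a,b]=|1-\mu|^2.
\]
A diagonal conjugation therefore makes $y=(1-\mu)/(\lambda-\bar\lambda)\in L$. The irreducible group
$\langle a,b\rangle$ is standard over $L$, and so is $\Gamma$ by Lemma~\ref{lem:models}(i).

\subsection{A family whose signature changes}

Assume from now on that $p-q\ge2$ and $m\ge3$. Apply Lemma~\ref{lem:seed} with $k=\Q$, $n=m-1$ and Witt
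index $q$. After rescaling the basis, $B_1$ and $B_2$ preserve $J'=\diag(I_{p-1},-I_q)$ and have entries in
a $c$-stable nonreal number field. For a nontrivial word $B_w$, the elements $B_w\pm1$ are nonzero in the
division algebra. Hence \emph{no nontrivial word has the eigenvalue $1$ or $-1$}.

The purely imaginary elements of this number field form a $\Q$-subspace that generates it. So the field is
$\Q(i\theta)$ for some $\theta>0$. Regard $R=\Q[is]$ as a ring of functions of a real variable $s$. It is
stable under conjugation, and evaluation at $\theta$ maps it onto $\Q(i\theta)$. The minimal polynomial of
$i\theta$ is even, so it gives a real-valued $r\in R$ with a simple zero at $\theta$. Choose its sign so that
$r'(\theta)>0$, and put
\[
H(s)=J'\oplus r(s).
\]
Near $\theta$, this form has Witt index $q$ for $s>\theta$ and Witt index $q+1$ for $s<\theta$.

\begin{lemma}\label{lem:family}
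There are $g_1,g_2\in\SL_m(\Q(is))$ that preserve $H(s)$, are regular at $\theta$ with
$g_j(\theta)=B_j\oplus1$, and satisfy \eqref{eq:ad} in dimension $m$.
\end{lemma}

\begin{proof}
Let $C(Y)=(1+Y)(1-Y)^{-1}$ be the Cayley transform. Write $B_j=C(X_j)$, with $J'X_j$ skew-Hermitian. Lift
$X_j$ to a matrix $\tilde X_j$ over $R$ such that $J'\tilde X_j$ is skew-Hermitian. For skew-Hermitian
$W_j\in M_m(R)$, set
\[
Y_j=(\tilde X_j\oplus0)+r^2H^{-1}W_j,\qquad
g_j=C(Y_j)\diag\bigl(1,\dots,1,\det C(Y_j)^{-1}\bigr).
\]
Then $HY_j$ is skew-Hermitian and $Y_j(\theta)=X_j\oplus0$. This gives all the assertions except
\eqref{eq:ad}. The matrices $W_j$ range over an additive group that spans $M_m(\Q(is))$, and hence is
Zariski-dense. The rational map $Y_j\mapsto g_j$ is dominant onto $\SL_m$. So the open condition
\eqref{eq:ad} can be met.
\end{proof}

Fix $\eta>0$ such that, for real $s$ with $|s-\theta|<\eta$, both $g_j$ are regular, the pair
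$(g_1(s),g_2(s))$ is $q$-Schottky, and $r$ vanishes only at $\theta$.

\begin{lemma}\label{lem:analytic}
Let $\theta<s_1<\theta+\eta$. For each word $w$, the eigenvalues of $g_w(s)$ are given by $m$ functions
holomorphic in a neighborhood of $[\theta,s_1]$.
\end{lemma}

\begin{proof}
The interval is simply connected, so it suffices to work near one of its points $s_0$. We may take $w\ne1$.
At $s_0$, the $2q$ roots off the unit circle are simple, and hence extend holomorphically.

If $s_0>\theta$, the other roots have modulus one for all real $s$ near $s_0$. If $s_0=\theta$, the root $1$
of $B_w\oplus1$ is simple and also extends holomorphically. The remaining roots then correspond to a spectral
subspace that varies continuously with $s$. At $\theta$ it lies in $\C^{m-1}$, where it is the orthogonal
complement of a subspace of signature $(q,q)$. So $H(s)$ is positive definite on it for real $s$ near $\theta$,
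and these roots have modulus one on \emph{both} sides of $\theta$.

We finish with Rellich's argument \cite[Chapter~II, Theorem~1.10]{Kato}. For a remaining root $\lambda$, expand
$-i\log\lambda=\sum_\nu a_\nu(s-s_0)^\nu$ as a Puiseux series. Every determination is real for real $s$ on either
side of $s_0$. Thus $a_\nu e^{i\pi l\nu}$ is real for every integer $l$. This forces $a_\nu=0$ unless $\nu$ is an
integer.
\end{proof}

\subsection{The obstruction over a given field}

\begin{proof}[End of the proof of Theorem~\ref{thm:fields}]
Suppose that $K$ is not algebraic. Choose a transcendence basis of $K^c$, single out one member $x$, and let
$k_1\subset\R$ be generated by the others. If $0\ne y\in K$ is purely imaginary, then $y$ or $xy$ is
transcendental over $k_1$. We can thus write $K=k_1(is_1,\xi)$, where $s_1>0$ is transcendental over $k_1$ and
$\xi$ is algebraic over $k_1(is_1)$.

By the implicit function theorem, $\xi$ is the value at $s_1$ of a function that is algebraic over $k_1(is)$ and
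holomorphic near $s_1$. Multiply $s_1$ and the variable by a positive rational number that brings $s_1$ just to
the right of $\theta$. We may then assume that $\theta<s_1<\theta+\eta$ and that this function is holomorphic
along $I=[\theta,s_1]$.

Let $\Gamma=\langle g_1(s_1),g_2(s_1)\rangle$. It preserves the form $H(s_1)$ over $K$, of signature $(p,q)$. A
relation at the transcendental point $s_1$ would hold identically, and hence at $\theta$. So $\Gamma$ is free. It
is Zariski-dense by \eqref{eq:ad}, and discrete for $q\ge1$ by the Schottky condition.

Let $\mathcal A$ be the field of germs of meromorphic functions along $I$ that are algebraic over $k_1(is)$. It is
stable under $f\mapsto\overline{f(\bar s)}$. Every function in $k_1(is)$ is regular at $s_1$, so every element of
$\mathcal A$ satisfies a monic equation with coefficients regular there and has no pole at $s_1$. Evaluation at $s_1$
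is therefore a field embedding $\mathcal A\to\C$, and it commutes with conjugation. Its image contains $\overline\Q$
and $K$. By Lemma~\ref{lem:analytic}, it also contains every eigenvalue of every element of $\Gamma$.

If $\Gamma$ were standard over $\overline\Q\,\Feig(\Gamma)$, Lemma~\ref{lem:models}(iii) would thus give
$P\in\GL_m(\mathcal A)$ and a real-valued $a\in\mathcal A^\times$ with
\[
P(s)^*H(s)P(s)=a(s)J
\]
for all real $s$ near $I$, apart from finitely many poles. Take such an $s$ slightly less than $\theta$, with $a(s)$
and $\det P(s)$ nonzero. The left side has Witt index $q+1$ and the right side has Witt index $q$. This contradiction
completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AMS} H.~Abels, G.~A.~Margulis and G.~A.~Soifer, \emph{Semigroups containing proximal linear maps},
Israel J. Math. 91 (1995), 1--30.
\bibitem{BZ} A.~Ben Ahmed and A.~Zeghib, \emph{On homogeneous Hermite--Lorentz spaces},
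Asian J. Math. 20 (2016); arXiv:1106.4145.
\bibitem{Ben} Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires},
Geom. Funct. Anal. 7 (1997), 1--47.
\bibitem{BL} Y.~Benoist and F.~Labourie, \emph{Sur les diff\'eomorphismes d'Anosov affines \`a feuilletages
stable et instable diff\'erentiables}, Invent. Math. 111 (1993), 285--308.
\bibitem{Boc} A.~Bochert, \emph{\"Uber die Zahl der verschiedenen Werthe, die eine Function gegebener Buchstaben
durch Vertauschung derselben erlangen kann}, Math. Ann. 33 (1889), 584--590.
\bibitem{CCG} \'A.~Cano, H.~Castro and N.~Gusevskii, \emph{Splitting fields of complex hyperbolic groups: matrix
extraction, Hermitian descent, and spectral fields}, arXiv:2610.10894.
\bibitem{CGL} \'A.~Cano, N.~Gusevskii and M.~M.~L\'opez-Flores, \emph{Spectral fields and unitary descent: local
splitting, simultaneous norms, and transcendental obstructions}, arXiv:2611.00456.
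\bibitem{CG} H.~Cunha and N.~Gusevskii, \emph{A note on trace fields of complex hyperbolic groups},
Groups Geom. Dyn. 8 (2014), 355--374.
\bibitem{DS} P.~Deligne and D.~Sullivan, \emph{Division algebras and the Hausdorff--Banach--Tarski paradox},
Enseign. Math. 29 (1983), 145--150.
\bibitem{GQX} I.~Grama, J.-F.~Quint and H.~Xiao, \emph{Strong non-arithmeticity for Zariski dense subsemigroups},
arXiv:2607.19841.
\bibitem{GR} Y.~Guivarc'h and A.~Raugi, \emph{Actions of large semigroups and random walks on isometric extensions
of boundaries}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 209--249.
\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{PlR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.
\bibitem{PS} C.~E.~Praeger and J.~Saxl, \emph{On the orders of primitive permutation groups},
Bull. London Math. Soc. 12 (1980), 303--307.
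\bibitem{Prasad} G.~Prasad, \emph{$\R$-regular elements in Zariski-dense subgroups},
Quart. J. Math. Oxford 45 (1994), 541--545.
\bibitem{PR03} G.~Prasad and A.~S.~Rapinchuk, \emph{Existence of irreducible $\R$-regular elements in Zariski-dense
subgroups}, Math. Res. Lett. 10 (2003), 21--32.
\bibitem{PR17} G.~Prasad and A.~S.~Rapinchuk, \emph{Generic elements of a Zariski-dense subgroup form an open subset},
arXiv:1707.02508.
\bibitem{Sch} W.~Scharlau, \emph{Quadratic and Hermitian Forms}, Springer, 1985.
\bibitem{Tits} J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972), 250--270.
\end{thebibliography}
\end{document}
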